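\documentclass[final,numberedheadings,cmfonts]{aipproc}
\layoutstyle{6x9}
\usepackage{amsmath}

\def\ten{{\overline{10}}}
\def\sdot#1#2{\vec\sigma_{#1}\cdot\vec\sigma_{#2}}

\begin{document}

\title{Dynamics of octet-antidecuplet mixing in the flavor-spin model: the role of the antiquark}
\author{Claude}
\date{Autonomous unpublished manuscript}

{address={}}

\begin{abstract}
Pentaquark representation mixing is studied in the flavor-spin model with meson exchange extended to the antiquark. Without kaon exchange with the antiquark the mixing is exactly ideal. With it, for additive SU(3) breaking and a singlet coupling in a range containing the usual value, the ideal angle is proved to be a strict upper bound for the lowest $N$ and $\Sigma$ states. The proof includes all flavor multiplets and any number of orbital configurations. For the lowest positive parity configuration the complete mass matrices are derived with arbitrary SU(3) breaking. With the Graz parameters they give an estimated nucleon mixing angle of $27^\circ$ instead of $35^\circ$.
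\end{abstract}

\maketitle

\section{Introduction}

Light pentaquarks were intensively studied after the prediction of a narrow antidecuplet \cite{DPP}. The $\Theta^+$ signal was not confirmed by most of the later high statistics searches \cite{HICKS}. The nonexotic $q^4\bar q$ states of the p-shell remain of interest, however, as Fock components of ordinary baryons \cite{MSZ,HSWZ}. Their flavor content is decided by representation mixing.

Jaffe and Wilczek \cite{JW} proposed that the octet and the antidecuplet mix ideally, with an angle of $35.26^\circ$. Stancu \cite{FS2,REV} calculated the angles in the flavor-spin (FS) model and found $\theta_N=35.34^\circ$ and $\theta_\Sigma=-35.48^\circ$. That calculation retains one octet, one orbital configuration and no flavor dependent force on the antiquark. In phenomenological studies \cite{DP,PS,HH} the angle is fitted to data.

It is known that without flavor dependent $q\bar q$ forces the octet and the antidecuplet are degenerate in the SU(3) limit \cite{JAFFE,MALTMAN}, and that $q\bar q$ annihilation can lift such degeneracies \cite{RV}. The closest earlier work is that of Dmitra\v{s}inovi\'c \cite{VD}. He included the antiquark interactions in the FS model and reported that the exotic multiplets are little affected while some nonexotic ones are. That qualitative observation is his. We have not compared individual matrix elements with his paper.

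The issues addressed here are the sign and the size of the departure from ideal mixing. After defining the Hamiltonian we prove that the lowest octet lies strictly below the antidecuplet and obtain a sharp bound on the mixing angle, Eq.~(\ref{BOUND}), for an orbital space of any size. We then solve the lowest positive parity configuration with all the flavor multiplets it contains.

\section{The Flavor-Spin Model}

We label the quarks by $i=1,\dots,4$ and the antiquark by 5, and write $n$ for $u$ or $d$. Isospin is exact. The Hamiltonian is $H=H_0+V_{\bar q}$. The part $H_0$ contains the masses, the kinetic energy, the confinement and the hyperfine interaction between quarks. It conserves the antiquark flavor and does not act on the antiquark spin.

Between two quarks, pseudoscalar exchange gives $-\sum_F v_F\lambda_i^F\lambda_j^F\,\sdot ij$ \cite{GR,GPP}. Here $v_F=v_\pi,v_K,v_\eta,v_{\eta'}$ for $F=1$--3, 4--7, 8, 0, and $\lambda^0=\sqrt{2/3}$. In Refs.~\cite{FS1,FS2} this force is deliberately restricted to the quarks. Other chiral quark models let it act on the antiquark too \cite{TS}. Charge conjugation then fixes its form,
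\begin{equation}
V_{\bar q}=-\sum_{i=1}^4\sum_{F=0}^8 v_F(r_{i5})\,\lambda_i^F(\lambda_5^F)^T\,\sdot i5 .
\end{equation}
Inserting the Gell-Mann matrices and defining $|n\bar n\rangle=|u\bar u\rangle+|d\bar d\rangle$, one has
\begin{equation}\label{VBAR}
V_{\bar q}=\sum_i\sdot i5\Big[\,g_i-2\sum_{f,f'=n,s}k_{ff'}\,|f\bar f\rangle\langle f'\bar f'|_{i5}\Big].
\end{equation}
Here $g_i=g_n$ if both $i$ and 5 are nonstrange and $g_i=g_s$ otherwise. The radial functions are
\begin{align}\label{KG}
k_{nn}&=v_\pi, & k_{ns}&=k_{sn}=v_K, \nonumber\\
g_n&=v_\pi-\tfrac13v_\eta^{nn}-\tfrac23v_{\eta'}^{nn}, &
g_s&=\tfrac23\,(v_\eta^{ns}-v_{\eta'}^{ns}),\\
k_{ss}&=\tfrac12g_s+\tfrac23v_\eta^{ss}+\tfrac13v_{\eta'}^{ss}, &&\nonumber
\end{align}
where the superscripts allow a dependence on the quark masses.

As in Ref.~\cite{FS2}, pentaquarks are treated in a bound state approximation. Let ${\cal O}$ be any finite dimensional space of color singlet orbital-color functions which is invariant under quark permutations. An example is the set of all positive parity oscillator states up to a given shell. We diagonalize $H$ in the part of ${\cal O}\otimes(\text{spin})\otimes(\text{flavor})$ which is antisymmetric in the quarks. Spin and flavor are not truncated.

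A potential $v(r_{i5})$ then becomes a matrix $v_i$ in ${\cal O}$. We call the potential \emph{regular} if this matrix is invertible. This always holds if $v$ has a fixed sign. For a single orbital-color configuration it only means that $\langle v\rangle\neq0$.

\section{The Light Octets and the Antidecuplet}

\subsection{Flavor Structure}

Let $K_i=|1\rangle\langle1|_{i5}$, with $|1\rangle=|u\bar u\rangle+|d\bar d\rangle+|s\bar s\rangle$. In terms of the SU(3) Casimir operators of the four quarks and of the whole system,
\begin{equation}\label{CAS}
\sum_iK_i=\tfrac83+F^2(q^4)-F^2(q^4\bar q).
\end{equation}
This equals 3, 5 and 1 for the octets built on the quark flavor symmetries $[22]$, $[31]$ and $[211]$. It equals 2 for the decuplet built on $[31]$. We shall use three properties of the $K_i$.

(i) The range of $K_i$ is a copy of $3\times3\times3=1+8+8+10$. Therefore $K_i$ annihilates $\ten$ and 27.

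(ii) The five-particle flavor space contains eight octets and the range of each $K_i$ contains two. By Eq.~(\ref{CAS}), $\sum_iK_i$ is invertible on the octets, so the four ranges span all of them. Since $4\times2=8$, the octet parts of the four ranges are linearly independent.

(iii) Projected on the $[22]$ octet, $K_i$ commutes with the permutations of the other three quarks, under which $[22]$ stays irreducible. It is therefore a number, the same for every $i$. By Eq.~(\ref{CAS}) this number is $3/4$.

In the $N$ sector ($Y=1$, $I=1/2$) and the $\Sigma$ sector ($Y=0$, $I=1$), the $[22]$ flavor states with a definite antiquark are
\begin{equation}\label{AB}
|\bar n\rangle=b\,|8\rangle-a\,|\ten\rangle,\qquad
|\bar s\rangle=a\,|8\rangle+b\,|\ten\rangle .
\end{equation}
The expectation value $3a^2$ of $\sum_iK_i$ in $|\bar s\rangle$ is the number of $s$ quarks. Hence $(a^2,b^2)=(\frac13,\frac23)$ for $N$ and $(\frac23,\frac13)$ for $\Sigma$.

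For any state let $P_\ten$ be its antidecuplet probability and $P_8$ its probability of being a $[22]$ octet. We define
\begin{equation}
\tan^2\theta=P_\ten/P_8 .
\end{equation}
A state with a nonstrange antiquark has $\tan\theta^{id}=a/b$. This gives $35.26^\circ$ for $N$ and $54.74^\circ$ for $\Sigma$. In Ref.~\cite{REV} the $\Sigma$ angle is quoted for the upper state, so its modulus is the complement of ours.

\subsection{Ideal Mixing}

The term $k_{ns}$ is the only part of $H$ which turns $\bar n$ into $\bar s$. If it is absent, the eigenstates can be chosen with a definite antiquark strangeness. Equation (\ref{AB}) then shows that \emph{the mixing is exactly ideal}, in any space ${\cal O}$ and to all orders in the SU(3) breaking. This is the familiar argument of Refs.~\cite{JW,JAFFE}.

It applies to the Hamiltonian of Refs.~\cite{FS2,REV}, so the small deviations found there are not dynamical. Table 2 of Ref.~\cite{FS2} shows their origin. The diagonal elements use $\bar s$--$\bar n$ mass differences of 348 MeV for $N$ and 319 MeV for $\Sigma$. The off-diagonal elements use 351 and 328 MeV. Up to rounding, the mismatch is the confinement energy, which was left out of the latter.

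Conversely, \emph{if $v_K$ acts on the antiquark and is regular, no $N$ eigenstate is free of hidden strangeness}. Suppose that $\psi$ were such a state. The $\bar s$ component of $H\psi$ must vanish,
\begin{equation}
\sum_i v_{K,i}\;\sdot i5\;|s\bar s\rangle\langle n\bar n|_{i5}\,\psi=0 .
\end{equation}
The four terms are orthogonal because the $s$ quark is in a different position in each. As $v_{K,i}$ and $\sdot i5$ are invertible, $\langle n\bar n|_{i5}\psi=0$ for every $i$. Every pair $(i5)$ then has isospin 1. The transpositions $(i5)$ generate all permutations of the five isospins, so $\psi$ has $I=5/2$, which is a contradiction.

\subsection{A Bound on the Mixing Angle}

To find the direction of the deviation we take $v_\pi=v_K=v_\eta=v$ regular and $v_{\eta'}=\kappa v$. The short range part of the Graz potential \cite{GPP} has $\kappa=1.8$.

We also take the SU(3) breaking to be additive. Each $s$ costs an energy $\mu$ and an $\bar s$ costs $\bar\mu$, with $\delta=\mu+\bar\mu>0$ of any size. The values $\mu=255$ MeV and $\bar\mu=88$ MeV reproduce the six $q^4\bar q$ masses of Ref.~\cite{REV} within 16 MeV. Equations (\ref{VBAR}) and (\ref{KG}) then give
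\begin{equation}\label{HADD}
H=h+W+\mu\,n_s+\bar\mu\,n_{\bar s},\qquad h=h_0+gX,\qquad W=-2\sum_iX_iK_i ,
\end{equation}
where $X_i=v_i\,\sdot i5$, $X=\sum_iX_i$ and $g=\frac23(1-\kappa)$. The operator $h_0$ is SU(3) invariant and acts on neither the flavor nor the spin of the antiquark. It is otherwise arbitrary.

The operator $h$ conserves the flavor symmetry of the quarks. On $[22]$ it acts in the same way on every member of $8+\ten$. Let $E_0$ be its lowest eigenvalue there. By (i), $W$ does not affect the antidecuplet. The lowest pure antidecuplet masses and the octet-antidecuplet coupling are thus
\begin{equation}
M(N_\ten)=E_0+\tfrac23\delta,\qquad M(\Sigma_\ten)=E_0+\mu+\tfrac13\delta,\qquad V=ab\,\delta=\tfrac{\sqrt2}{3}\,\delta .
\end{equation}
Let $M$ be the lowest mass in the $N$ or the $\Sigma$ sector, all spins included. Put $E=M$ for $N$ and $E=M-\mu$ for $\Sigma$, so that in both sectors the breaking term is $\delta\,n_{\bar s}$. The main result is the following.

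\medskip
\emph{Let $\kappa\geq5/8$ for $N$ and $\kappa\geq13/16$ for $\Sigma$. Then $\Delta=E_0-E$ is strictly positive and the lowest state satisfies}
\begin{equation}\label{BOUND}
\tan\theta\;\leq\;\frac{V}{M_\ten-M}\;=\;\frac{b^2\delta}{b^2\delta+\Delta}\,\tan\theta^{id}\;<\;\tan\theta^{id}.
\end{equation}
\emph{If $P_8=0$, this is to be read as $P_\ten=0$. In particular the antidecuplet probability is smaller than $1/3$ in the lowest $N$ and smaller than $2/3$ in the lowest $\Sigma$.}
\medskip

We first show that $\Delta\geq0$. This is not evident, because $\sdot i5$ has both signs and so does $W$.

Let $\phi$ be a normalized eigenvector of $h$ with eigenvalue $E_0$ and flavor $|\bar n\rangle$, and let $\xi=\langle\phi|X|\phi\rangle$. By (i) and (iii), every state of flavor $|\bar n\rangle$ has $\langle W\rangle=-t\langle X\rangle$ with $t=3b^2/2$. Thus $t=1$ for $N$ and $t=1/2$ for $\Sigma$.

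Consider also the three states $\phi_m=\sigma_5^m\phi$, $m=1,2,3$. They are antisymmetric in the quarks and have the same flavor and the same $\langle h_0\rangle=E_0-g\xi$ as $\phi$. Since $\sum_m\sigma_5^mX\sigma_5^m=-X$, one finds
\begin{equation}
\langle\phi|H|\phi\rangle=E_0-t\,\xi,\qquad
\frac13\sum_m\langle\phi_m|H|\phi_m\rangle=E_0+\frac{t-4g}{3}\,\xi .
\end{equation}
The condition on $\kappa$ is exactly $t\geq4g$. Whatever the sign of $\xi$, one of the four states has $\langle H\rangle\leq E_0$. We call it $\chi$.

Next suppose that $\Delta=0$. Then $\chi$ is an eigenvector, and $W\chi=(E_0-h)\chi$ has flavor $|\bar n\rangle$. By (i), $W\chi$ has no antidecuplet component. Since $a\neq0$ in Eq.~(\ref{AB}), this requires $W\chi=0$. The vectors $X_iK_i\chi$ lie in the octet parts of the ranges of the $K_i$, so by (ii) each vanishes separately. As $X_i$ is invertible, $K_i\chi=0$. This contradicts $\langle\chi|K_i|\chi\rangle=3b^2/4$. Hence $\Delta>0$.

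Finally, write the $[22]$ part of the exact eigenstate as $y\otimes|8\rangle+x\otimes|\ten\rangle$. The vectors $x$ and $y$ carry all remaining labels, so that $P_\ten=\|x\|^2$ and $P_8=\|y\|^2$. We use the standard projection technique \cite{FESHBACH}. When the Schr\"odinger equation is projected on the antidecuplet, $W$ drops out by (i). The other quark flavor symmetries drop out too, because $h$ and $n_{\bar s}$ conserve them. What remains is the exact equation
\begin{equation}\label{PROJ}
(h-E+b^2\delta)\,x=-ab\,\delta\,y .
\end{equation}
The operator on the left is not smaller than $\Delta+b^2\delta=M_\ten-M$. Taking norms gives Eq.~(\ref{BOUND}) and completes the proof.

The first inequality in Eq.~(\ref{BOUND}) cannot be improved. It is an equality when $h$ has a single $[22]$ level, as for the configuration of the next section. It then has the form of the usual two-state relation between masses and angle \cite{DP,REV}. Thus that relation survives as an upper bound when all other multiplets and configurations are coupled.

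\subsection{The Dependence on SU(3) Breaking}

At $\delta=0$ the octets and antidecuplets together form an invariant subspace. The proof that $\Delta>0$ can be carried out in its $N$ sector. Every antidecuplet has an energy of at least $E_0$, so the level found below $E_0$ is an octet. Therefore, \emph{for $\kappa\geq5/8$ the lowest octet lies strictly below every antidecuplet in the SU(3) limit}.

Let $D>0$ be this gap. Using the lowest octet as a trial state gives $\Delta\geq D-\delta$. For $\delta<D$, Eq.~(\ref{PROJ}) then yields in both sectors
\begin{equation}
\tan\theta\leq\frac{\sqrt2\,\delta}{3\,(D-a^2\delta)} .
\end{equation}
The angle vanishes with the SU(3) breaking. Without $V_{\bar q}$ it stays ideal however small $\delta$ is.

One can also control a nonadditive breaking. Add to Eq.~(\ref{HADD}) any Hermitian operator $R$ which conserves isospin and hypercharge. Let $\psi$ be a normalized eigenstate with $\Delta>0$, and let $z$ be the antidecuplet component of $R\psi$. With $w=ay+bx$, the amplitude of $|\bar s\rangle$, Eq.~(\ref{PROJ}) becomes $x=-G\,(b\,\delta\,w+z)$. Here $G=(h-E)^{-1}$ satisfies $0<G\leq1/\Delta$. Completing the square gives
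\begin{align}
a^2P_8-b^2P_\ten&=\|w\|^2-2b\,\mathrm{Re}\langle w|x\rangle\nonumber\\
&=\|w\|^2+2b^2\delta\,\langle w|G|w\rangle+2b\,\mathrm{Re}\langle w|G|z\rangle
\;\geq\;\|w\|^2-\frac{\|z\|^2}{2\delta\Delta}.
\end{align}
The angle is therefore still below its ideal value whenever $\|z\|^2<2\delta\Delta\,\|w\|^2$.

\section{The Lowest Positive Parity States}

\subsection{The Mass Matrices}

We now take for ${\cal O}$ the configuration $[31]_O[211]_C[1111]_{OC}$ of Refs.~\cite{FS1,FS2}. We drop the assumptions of the previous section on $\kappa$ and on the form of the SU(3) breaking.

The quarks have the symmetry $[4]_{FS}$ and all pairs of a given kind have the same radial distribution. From now on $k_{ff'}$, $g_n$ and $g_s$ denote expectation values. A four-quark state is fixed by its content, its isospin $I_4$ and its spin $S_4$. The spin of its nonstrange quarks equals $I_4$.

For total spin $1/2$ there are four $N$ states and five $\Sigma$ states, listed in Table~\ref{BASIS}. Those with $S_4=0$ span $8+\ten$ and are the ones kept in Refs.~\cite{FS2,REV}. Those with $S_4=1$ belong to $8+10+27$.

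\begin{table}[h]
\caption{Basis states of total spin 1/2 and their amplitudes $p$ and $q$.}
\label{BASIS}
\begin{tabular}{ccccc}
\hline
Sector & $j$ & $(\text{content};I_4,S_4)\,\bar q$ & $p_j$ & $q_j$\\
\hline
$N$ & 1 & $(n^4;0,0)\,\bar n$ & $\sqrt2$ & 0\\
 & 2 & $(n^3s;1/2,0)\,\bar s$ & 1 & 0\\
 & 3 & $(n^4;1,1)\,\bar n$ & 2 & 0\\
 & 4 & $(n^3s;1/2,1)\,\bar s$ & 1 & 0\\
\hline
$\Sigma$ & 1 & $(n^3s;1/2,0)\,\bar n$ & 1 & 0\\
 & 2 & $(n^2s^2;1,0)\,\bar s$ & $\sqrt2$ & 0\\
 & 3 & $(n^3s;1/2,1)\,\bar n$ & $1/3$ & $2\sqrt2/3$\\
 & 4 & $(n^3s;3/2,1)\,\bar n$ & $4\sqrt2/3$ & $-2/3$\\
 & 5 & $(n^2s^2;1,1)\,\bar s$ & $2/\sqrt3$ & $\sqrt{2/3}$\\
\hline
\end{tabular}
\end{table}

The operator $H_0$ is diagonal in this basis. On a flavor-spin symmetric pair, the pion exchange operator equals $3-\vec\tau_i\cdot\vec\tau_j-\sdot ij$ for $nn$, and the kaon exchange operator equals $3-\sdot ij$ for $ns$. Summing over pairs at fixed quark content gives
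\begin{equation}\label{H0}
H_0=\text{const}+\tfrac12A\,I_4(I_4+1)+\tfrac12B\,[S_4(S_4+1)-I_4(I_4+1)] .
\end{equation}
With $C_\gamma$ the quark-quark expectation value of $v_\gamma$, the constants are
\begin{equation}
A=4\big(2C_\pi-\tfrac13C^{nn}_\eta-\tfrac23C^{nn}_{\eta'}\big),\qquad
B=4\big(C_K+\tfrac23C^{ns}_\eta-\tfrac23C^{ns}_{\eta'}\big).
\end{equation}

For the $k$ terms of Eq.~(\ref{VBAR}), symmetry lets us replace the sum over $i$ by four times its last term. We apply $2\langle f\bar f|_{45}$ to the state $j$, where $\bar f$ is its antiquark. The quarks 1, 2, 3 are left in a symmetric flavor-spin state. This has either spin $1/2$, like $N$ or $\Sigma$, or spin $3/2$, like $\Sigma(1385)$. We call the two amplitudes $p_j$ and $q_j$, and choose phases so that $p_j>0$.

If the three quarks have spin $3/2$, the pair (45) must have spin 1 and $\sdot45=1$. If they have spin $1/2$, the matrix of $\sdot45$ in the basis $S_4=0,1$ is
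\begin{equation}
\Lambda=\begin{pmatrix}0&\sqrt3\\ \sqrt3&-2\end{pmatrix}.
\end{equation}
Denoting by $f_j$ and $S_j$ the antiquark flavor and the value of $S_4$ in the state $j$, we obtain
\begin{equation}\label{MAT}
\langle j|V_{\bar q}|l\rangle=-2k_{f_jf_l}\big(p_jp_l\,\Lambda_{S_jS_l}+q_jq_l\big)+U_{jl},
\end{equation}
where $U=\sum_ig_i\,\sdot i5$.

The amplitudes of Table~\ref{BASIS} are found in three steps.
\begin{enumerate}
\item The sum $p_j^2+q_j^2$ is the expectation value of $\sum_i|f\bar f\rangle\langle f\bar f|_{i5}$. For $\bar s$ it is the number of $s$ quarks. For $\bar n$ it is half the number of nonstrange quarks minus $2\vec I_4\cdot\vec I_5$.
\item The fraction $q_j^2/(p_j^2+q_j^2)$ is the probability that the three remaining quarks have spin $3/2$. It vanishes for $N$ and for $S_4=0$. Recoupling the spins $1,\frac12,\frac12$ to $S_4=1$ gives $8/9$, $1/9$ and $1/3$ for the $\Sigma$ states 3, 4 and 5.
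\item On these three states $\sum_iK_i=pp^T+qq^T$, with $|p|^2=5$ and $|q|^2=2$. By Eq.~(\ref{CAS}) its eigenvalues are 5, 2 and 0. Hence $p\cdot q=0$, which fixes the relative signs of the $q_j$.
\end{enumerate}

It remains to give $U$. The sum $\sum_i\sdot i5$ equals 0 for $S_4=0$ and $-4$ for $S_4=1$. So $U$ adds $-4g_n$ to the $S_4=1$ states with $\bar n$ and $-4g_s$ to those with $\bar s$.

The $\Sigma$ states with $\bar n$ receive in addition $(g_s-g_n)\,\sdot s5$. The operator $\sdot s5$ equals $+1$ on state 4 and $\Lambda$ on the states 1 and 3. To check the sign of its off-diagonal element, note that the three-quark operator $\sum_{i\leq3}\sdot i5$ has the element $-\sqrt3$. Inside a $\Sigma$ one has $\vec\sigma_s=-\frac13\sum_{i\leq3}\vec\sigma_i$. The element is therefore $(\sqrt3/3)\,p_1/p_3=\sqrt3$.

Since $\Lambda_{00}=0$, the operator $V_{\bar q}$ vanishes identically in the two-state space of Refs.~\cite{FS2,REV}. Its whole effect comes from the coupling to $S_4=1$.

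As a check, take exact SU(3), no $\eta'$, and the same radial integral $C$ for all ten pairs. Relative to the antidecuplet, Eqs.~(\ref{H0}) and (\ref{MAT}) give the two octets the diagonal elements 0 and $24C$ and the coupling $-6\sqrt5\,C$. The eigenvalues are $-6C$ and $30C$.

In this limit the hyperfine interaction is also $-\frac12C\,[8{\cal C}_6-4F^2-\frac83S(S+1)-80]$. The SU(6) Casimir operator ${\cal C}_6$ is $81/4$ for the {\bf 700} and $45/4$ for the {\bf 56}. This gives $-28C$ for the antidecuplet and $-34C$ and $2C$ for the octets, in agreement.

\subsection{The Nucleon Mixing Angle}

In the $N$ sector the sign of the deviation can be found for arbitrary couplings. Let $M_j$ be the diagonal elements of $H_0+U$, and let $k$ be the $2\times2$ matrix $k_{ff'}$. We assume that the $S_4=1$ block of $H$ lies above $M_1$, and hence above the lowest mass $M$.

Eliminating that block leaves, in the space of the states 1 and 2, the matrix $\mathrm{diag}(M_1,M_2)-T$ with
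\begin{equation}
T=12\,\hat p\,k\,(\Omega+4k)^{-1}k\,\hat p ,
\end{equation}
where $\hat p=\mathrm{diag}(\sqrt2,1)$ and $\Omega=\mathrm{diag}\big(\frac14(M_3-M),\,M_4-M\big)$. The matrix $\Omega+4k$ is positive by our assumption, and $M$ is also the lowest eigenvalue of the reduced matrix.

As in Ref.~\cite{REV}, we give the angle a sign by writing the $[22]$ part of the state as $\cos\theta_N|8\rangle-\sin\theta_N|\ten\rangle$. Then, exactly,
\begin{align}
\tan(\theta_N^{id}-\theta_N)&=\frac{T_{12}}{M_2-M-T_{22}},\\
T_{12}&=\frac{12\sqrt2\,k_{ns}}{\det(\Omega+4k)}\,
\Big[k_{nn}(M_4-M)+\tfrac14k_{ss}(M_3-M)+4\det k\Big].
\end{align}
The denominator in the first line is positive when $T_{12}\neq0$. Since $M\leq M_1$, it follows that \emph{$\theta_N<\theta_N^{id}$ whenever the $k_{ff'}$ are positive and}
\begin{equation}\label{COND}
k_{nn}(M_4-M_1)+\tfrac14k_{ss}(M_3-M_1)+4\det k>0 .
\end{equation}

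\subsection{The Mass Spectrum in the Graz Parametrization}

The results so far are exact within the model space. The following numbers are an estimate, evaluated by hand.

The potential of Ref.~\cite{GPP} is
\begin{equation}
v_\gamma(r)=\frac{g_\gamma^2}{4\pi}\,\frac1{12m_im_j}
\Big[\frac{4\zeta^3}{\sqrt\pi}\,e^{-\zeta^2(r-r_0)^2}-\Theta(r-r_0)\,\mu_\gamma^2\,\frac{e^{-\mu_\gamma r}}r\Big],
\end{equation}
where $\Theta$ is the step function, $\zeta=2.91$ fm$^{-1}$ and $r_0=0.43$ fm. The coupling $g_\gamma^2/4\pi$ is 0.67 for the octet and 1.206 for $\eta'$. The masses of $\pi,K,\eta,\eta'$ are 139, 495, 547 and 958 MeV, and $m_n=340$ MeV, $m_s=440$ MeV \cite{FS2}. For kaon exchange we take $m_im_j=m_nm_s$.

After the color sum and the average over magnetic substates, the wave function of Ref.~\cite{FS2} has the probability density
\begin{equation}
\varrho^2\exp\big(-\varrho^2/2\alpha^2-\tau^2/2\beta^2\big),
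\end{equation}
up to normalization. Here $\varrho^2=\frac12\sum_{i<j\leq4}r_{ij}^2$ and $\vec\tau=\sum_i(\vec r_i-\vec r_5)/\sqrt{10}$. A Gaussian integration gives the pair distributions
\begin{equation}
(2\pi\ell^2)^{-3/2}\,e^{-r^2/2\ell^2}\Big[1+\frac\epsilon9\Big(\frac{r^2}{\ell^2}-3\Big)\Big].
\end{equation}
For $qq$ one has $\ell=\alpha$ and $\epsilon=1$. For $q\bar q$ one has $\ell^2=(3\alpha^2+5\beta^2)/8$ and $\epsilon=3\alpha^2/8\ell^2$.

We use the values $\alpha=0.42$ fm and $\beta=0.92$ fm found in Ref.~\cite{FS2} for $uudd\bar d$. The radial integrals reduce to error functions. For $m_i=m_j=m_n$ they are, in MeV,
\begin{center}
\begin{tabular}{ccccc}
\hline
 & $\pi$ & $K$ & $\eta$ & $\eta'$\\
\hline
$qq$ & 98.3 & 94.9 & 94.8 & 171.7\\
$q\bar q$ & 35.4 & 34.0 & 34.0 & 62.3\\
\hline
\end{tabular}
\end{center}
Restoring the mass factors gives $A=202$ MeV and $B=135$ MeV. The value of $A$ agrees with the 200 MeV quoted in Ref.~\cite{REV} for the $I=1$ excitation of $\Theta_c^0$. The antiquark couplings are, in MeV,
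\begin{equation}
k_{nn}=35.4,\quad k_{ns}=26.3,\quad k_{ss}=18.7,\quad g_n=-17.5,\quad g_s=-14.6 .
\end{equation}
They satisfy Eq.~(\ref{COND}) by a wide margin.

For the $S_4=0$ diagonal elements we keep the masses of Ref.~\cite{REV}. These are 1452 and 1800 MeV for $N$, and 1723 and 2042 MeV for $\Sigma$. They were optimized with slightly different $\alpha$ and $\beta$ for each quark content, so our masses are not variational bounds. They are normalized to $M(\Theta^+)=1540$ MeV, which $V_{\bar q}$ does not shift in this configuration. Angles and mass differences do not depend on that normalization.

In the order of Table~\ref{BASIS}, and in MeV, the matrices are
\begin{equation}
H_N=1452+\begin{pmatrix}
0&0&-347&-129\\
0&348&-182&-65\\
-347&-182&839&210\\
-129&-65&210&616
\end{pmatrix},
\end{equation}
\begin{equation}
H_\Sigma=1723+\begin{pmatrix}
0&0&-36&-231&-105\\
0&319&-43&-243&-106\\
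-36&-43&152&134&0\\
-231&-243&134&781&258\\
-105&-106&0&258&587
\end{pmatrix}.
\end{equation}
Their lowest eigenstates are given in Table~\ref{RES} and can be checked by substitution. For a normalized eigenvector $c$ one has $P_\ten=(b\,c_2-a\,c_1)^2$.

\begin{table}[h]
\caption{Masses (MeV), antidecuplet probabilities and unnormalized eigenvectors. The values of Ref.~\cite{REV} are in parentheses.}
\label{RES}
\begin{tabular}{cccl}
\hline
Sector & Mass & $P_\ten$ & Eigenvector\\
\hline
$N$ & 1315 (1451) & 0.18 (0.33) & $(1,\ 0.148,\ 0.365,\ 0.082)$\\
$N$ & 1764 (1801) & 0.82 (0.67) & $(-0.222,\ 1,\ 0.209,\ -0.025)$\\
$\Sigma$ & 1645 (1719) & 0.43 (0.67) & $(1,\ 0.207,\ 0.019,\ 0.302,\ 0.074)$\\
$\Sigma$ & 1841 & 0.00 & $(0.046,\ -0.006,\ 1,\ -0.245,\ 0.144)$\\
$\Sigma$ & 1965 (2046) & 0.57 (0.33) & $(-0.300,\ 1,\ 0.095,\ 0.304,\ -0.012)$\\
\hline
\end{tabular}
\end{table}

The angle of the lowest $N$ is about $27^\circ$ instead of $35^\circ$. That of the lowest $\Sigma$ is about $43^\circ$ instead of $55^\circ$. Both move in the direction of Eq.~(\ref{BOUND}), although the breaking used here is not additive.

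The lowest $N$ drops by about 140 MeV and leaves the Roper region, where Ref.~\cite{REV} had placed it. The second $N$ becomes a considerably purer antidecuplet. The lowest $\Sigma$ falls in the range 1630--1690 MeV of $\Sigma(1660)$, but in this estimate it is no longer mainly antidecuplet. A further $\Sigma$, mainly decuplet, appears between the two states of Ref.~\cite{REV}.

\section{Conclusions}

The nearly ideal mixing of Refs.~\cite{FS2,REV} expresses the conservation of the antiquark strangeness by the Hamiltonian used there. When the FS interaction also acts on the antiquark, the octet falls below the antidecuplet and the ideal angle becomes a strict upper limit for the lowest states.

We have proved this with all flavor multiplets and any number of orbital configurations, for additive SU(3) breaking and a proportional singlet potential with $\kappa\geq5/8$ for $N$ and $\kappa\geq13/16$ for $\Sigma$. For the lowest positive parity configuration the nucleon result holds for arbitrary breaking, under the condition (\ref{COND}). With the Graz parameters the estimated deviations are about $8^\circ$ and $12^\circ$, and no new parameter is involved.

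The coupling to the meson-baryon continuum, to $q^3$ states and through $q\bar q$ annihilation is not contained in the Hamiltonian. It should be added before the levels of Table~\ref{RES} are identified with observed resonances.

\begin{thebibliography}{99}

\bibitem{DPP} D. Diakonov, V. Petrov and M. Polyakov, Z. Phys. A {\bf 359}, 305 (1997).

\bibitem{HICKS} K. H. Hicks, Eur. Phys. J. H {\bf 37}, 1 (2012).

\bibitem{MSZ} N. Miesch, E. Shuryak and I. Zahed, \emph{Pentaquarks made of light quarks and their admixture to baryons}, Phys. Rev. D (2025).

\bibitem{HSWZ} F. He, E. Shuryak, W. Wu and I. Zahed, arXiv:2605.09840.

\bibitem{JW} R. L. Jaffe and F. Wilczek, Phys. Rev. Lett. {\bf 91}, 232003 (2003).

\bibitem{FS2} Fl. Stancu, Phys. Lett. B {\bf 595}, 269 (2004); erratum, B {\bf 598}, 295 (2004); hep-ph/0402044.

\bibitem{REV} Fl. Stancu, \emph{Dynamics of pentaquarks in constituent quark models: recent developments}, hep-ph/0504284.

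\bibitem{DP} D. Diakonov and V. Petrov, hep-ph/0310212.

\bibitem{PS} S. Pakvasa and M. Suzuki, hep-ph/0402079.

\bibitem{HH} T. Hyodo and A. Hosaka, hep-ph/0502093.

\bibitem{JAFFE} R. L. Jaffe, \emph{Exotica}, hep-ph/0409065.

\bibitem{MALTMAN} K. Maltman, hep-ph/0408144.

\bibitem{RV} G. C. Rossi and G. Veneziano, hep-ph/0404262.

\bibitem{VD} V. Dmitra\v{s}inovi\'c, Phys. Rev. D {\bf 71}, 094003 (2005).

\bibitem{GR} L. Ya. Glozman and D. O. Riska, Phys. Rep. {\bf 268}, 263 (1996).

\bibitem{GPP} L. Ya. Glozman, Z. Papp and W. Plessas, Phys. Lett. B {\bf 381}, 311 (1996).

\bibitem{FS1} Fl. Stancu, Phys. Rev. D {\bf 58}, 111501 (1998).

\bibitem{TS} S. Takeuchi and K. Shimizu, hep-ph/0410286.

\bibitem{FESHBACH} H. Feshbach, Ann. Phys. {\bf 5}, 357 (1958).

\end{thebibliography}

\end{document}
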